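# Non-Separable Borel Measures on Compact Scattered Ordered Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

Džamonja and Kunen proved that some compact scattered ordered space carries a non-separable finite Borel measure iff some cardinal $\le\mathfrak c$ is real-valued measurable. We give a shorter proof of the forward implication. It rests on a topological lemma: on such a space, every union of fibres of the map to $2^\omega$ defined by a sequence of closed sets is Borel.

For the converse, we prove the required case of the Gitik–Shelah Theorem directly from Fubini's Theorem, so the whole argument is self-contained.

## §0. Introduction.

A Radon measure on a compact scattered space is concentrated on a countable set. For Borel measures which need not be regular, the situation depends on set theory, even when the space is a LOTS (a linearly ordered set with the order topology). Our purpose is to give a simple proof of the following result, which is Theorem 1.1 of [2].

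**Theorem 0.0** (Džamonja and Kunen). The following are equivalent:

1. Some compact scattered LOTS carries a non-separable finite Borel measure.
2. Some cardinal $\kappa\le\mathfrak c$ is real-valued measurable.

The only earlier proof known to us is the one in [2]. For (1) $\Rightarrow$ (2), it builds an increasing sequence of closed null sets whose complementary intervals have decreasing Cantor–Bendixson rank. Each step chooses closed cofinal and coinitial sequences in all the intervals at once, and minimizes the measure over all such choices. A further argument, with "dangerous triples", shows that the minimum is zero. It is needed because a measure induced on the set of intervals may come from a two-valued measurable cardinal.

We keep from [2] the idea of cutting an interval along a closed cofinal set, but use it only once, in a lemma which does not mention measures. The lemma allows us to push the given measure forward to all subsets of $2^\omega$. The ranks, the recursion and the minimization disappear, and since $2^\omega$ has size $\mathfrak c$, two-valued measurable cardinals never arise.

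For (2) $\Rightarrow$ (1), [2] quotes the Gitik–Shelah Theorem [6], other proofs of which are given by Kamburelis [8] and Fremlin [3,4]. We prove the special case which is needed, by paring down Fremlin's argument.

We now fix our terminology.

All measures are finite and countably additive. A measure $\mu$ is *separable* iff its domain has a countable dense subset for the pseudometric $\mu(A\,\Delta\,B)$. A space is *scattered* iff each non-empty subspace has an isolated point.

An uncountable cardinal $\kappa$ is *real-valued measurable* iff there is a probability measure on $\mathcal P(\kappa)$ for which points are null and every union of fewer than $\kappa$ null sets is null. We call this a *witnessing measure*. The following way of obtaining one goes back to Ulam [9].

**Lemma 0.1.** If there is a non-zero measure $\lambda$ on $\mathcal P(2^\omega)$ for which points are null, then some $\kappa\le\mathfrak c$ is real-valued measurable.

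**Proof.** Let $\kappa$ be the least size of a family of null sets whose union is not null; so $\omega<\kappa\le\mathfrak c$. Take such a family, $\{N_\xi:\xi<\kappa\}$, and make it disjoint. By minimality of $\kappa$, the measure $A\mapsto\lambda(\bigcup_{\xi\in A}N_\xi)$, once normalized, is a witnessing measure. ★

Apart from Fubini's Theorem, we quote two textbook facts (see [7]). First, a set which contains no atom can be partitioned into finitely many measurable sets of arbitrarily small measure. Second, by the Carathéodory Extension Theorem, a null set in the $\sigma$-algebra generated by an algebra $\mathcal A$ is contained in a countable union of members of $\mathcal A$ which has arbitrarily small measure.

We prove (1) $\Rightarrow$ (2) in §1, and (2) $\Rightarrow$ (1) in §2.

## §1. Borel Sets in Scattered Ordered Spaces.

The next lemma has two antecedents for ordinals. Every Borel subset of $\omega_1$ contains or misses a closed unbounded set [1]. Also, by a result of Mauldin (see [5]), every Borel subset of an ordinal is a countable union of differences of open sets. Here we obtain such a representation for sets which are not assumed to be Borel.

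**Lemma 1.0.** Let $X$ be a compact scattered LOTS, and let $F_n\subseteq X$ be closed for $n\in\omega$. Define $\varphi:X\to2^\omega$ by: $\varphi(x)(n)=1$ iff $x\in F_n$. Then $\varphi^{-1}(A)$ is Borel for *every* $A\subseteq2^\omega$.

**Proof.** Fix $E=\varphi^{-1}(A)$. Call an open set $U$ *good* iff $E\cap U$ is a countable union of differences of open sets. We shall show that $X$ is good, using three observations:

a. Open subsets of good sets, and countable unions of good sets, are good.

b. The union of any disjoint family of good sets is good.

c. If $V\subseteq U$ are open and $V$ is good, then $U$ is good whenever $U\setminus V$ is countable or $\varphi$ is constant on $U\setminus V$.

Here, (a) is clear, and (c) holds because singletons and $U\setminus V$ are differences of open sets. For (b), let the family be $\{U_i\}_i$, and write $E\cap U_i=\bigcup_n(V_{i,n}\setminus W_{i,n})$, where $V_{i,n}$ and $W_{i,n}$ are open subsets of $U_i$. By disjointness,
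$$E\cap\bigcup_iU_i=\bigcup_n\Big(\bigcup_iV_{i,n}\setminus\bigcup_iW_{i,n}\Big).$$

Let $G$ be the union of all good sets. By (a), an open set contained in a compact subset of $G$ is good, so it is enough to prove that $G=X$. If this fails, let $b$ be an isolated point of $X\setminus G$. Choose $a\le b\le c$ such that $[a,c]$ is a neighborhood of $b$ and $[a,c]\setminus\{b\}\subseteq G$. We show that $I=(a,b)$ is good. By symmetry, so is $(b,c)$. Then the interior of $[a,c]$ is good by (a) and (c), contradicting $b\notin G$.

Note that $(a,x)$ is good for each $x\in I$, since $[a,x]$ is a compact subset of $G$. If $I$ has a countable cofinal subset $D$ (possibly finite or empty), then $I=D\cup\bigcup_{x\in D}(a,x)$, which is good by (a) and (c).

Otherwise, call a subset of $I$ a *club* iff it is relatively closed and cofinal. As usual, a countable intersection of clubs is a club. Indeed, above any given point of $I$, take an increasing $\omega$-sequence which visits each of the clubs infinitely often. Its supremum exists by compactness, lies in $I$ because the sequence is not cofinal, and hence lies in all the clubs.

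For each $n$, there is a club $C_n$ which is contained in $F_n$ or disjoint from $F_n$: use $F_n\cap I$ if this is cofinal in $I$, and a final segment $[x,b)$ if it is not. Then $\varphi$ is constant on the club $C=\bigcap_nC_n$. The maximal convex subsets of $I\setminus C$ are open and disjoint, and each is contained in $(a,x)$ for some $x\in C$. So $I\setminus C$ is good by (a) and (b), and $I$ is good by (c). ★

**Proof of Theorem 0.0, (1) $\Rightarrow$ (2).** Let $\mu$ be a non-separable Borel measure on the compact scattered LOTS $X$. Take a maximal disjoint family of atoms, which is necessarily countable, and let $Y$ be the complement of its union. Then $Y$ contains no atom. Also, $\mu(Y)>0$, since otherwise the finite unions of these atoms would be dense.

For each $k\ge1$, partition $Y$ into finitely many Borel sets of measure at most $1/k$. Every Borel set belongs to the $\sigma$-algebra generated by some countable family of closed sets. So there are closed sets $F_n$ ($n\in\omega$) which generate a $\sigma$-algebra containing all the pieces of all these partitions.

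Let $\varphi$ be as in Lemma 1.0. No set in this $\sigma$-algebra separates two points with the same image under $\varphi$. Thus, each $Y\cap\varphi^{-1}\{z\}$ lies within one piece of each partition, and is therefore null. By Lemma 1.0,
$$\lambda(A)=\mu(Y\cap\varphi^{-1}(A))$$
is defined for all $A\subseteq2^\omega$. This is a non-zero measure for which points are null, so Lemma 0.1 applies. ★

## §2. Non-Separability of Witnessing Measures.

Throughout this section, $\nu$ is a witnessing measure on $\kappa$. Note that all bounded subsets of $\kappa$ are null.

Theorem 2.1 below is a special case of the Gitik–Shelah Theorem. The ideas in its proof come from Fremlin's treatment of the general case ([4], §543), which combines almost disjoint functions with a Fubini inequality due to Kunen. Lemma 2.0 is the instance of Kunen's inequality which we need.

Given a countable algebra $\mathcal A\subseteq\mathcal P(\kappa)$, let $\Sigma$ be the $\sigma$-algebra it generates. Call a set *thin* iff it is contained in a null set which belongs to $\Sigma$.

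**Lemma 2.0.** If $N_\beta$ is thin for each $\beta<\kappa$, then so is
$$N=\{x<\kappa:\nu\{\beta:x\in N_\beta\}>0\}.$$

**Proof.** For $k\ge1$, cover $N_\beta$ by a set $U^k_\beta$ which is a union of members of $\mathcal A$ and has measure at most $1/k$. Since $\mathcal A$ is countable,
$$\{(\beta,x):x\in U^k_\beta\}=\bigcup_{A\in\mathcal A}\{\beta:A\subseteq U^k_\beta\}\times A$$
belongs to the product $\sigma$-algebra $\mathcal P(\kappa)\otimes\Sigma$. By Fubini's Theorem, $h_k(x)=\nu\{\beta:x\in U^k_\beta\}$ is $\Sigma$-measurable, and $\int h_k\,d\nu\le1/k$. So $\{x:\inf_kh_k(x)>0\}$ is a null set in $\Sigma$, and it contains $N$. ★

**Theorem 2.1.** If $\kappa\le\mathfrak c$, then $\nu$ is not separable.

**Proof.** Otherwise, we may choose $\mathcal A$ to be dense. Then every subset of $\kappa$ equals a member of $\Sigma$ modulo a null set. Hence every function from $\kappa$ to $[0,1]$ equals a $\Sigma$-measurable function almost everywhere.

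Fix distinct $t_\eta\in[0,1]$ for $\eta<\kappa$, and let $T_\gamma=\{t_\eta:\eta<\gamma\}$ for $\gamma\le\kappa$. By recursion, choose $f_\alpha:\kappa\to T_\kappa$ for $\alpha<\kappa^+$ so that any two agree only on a bounded set. To do this at stage $\alpha$, fix a 1–1 map $e:\alpha\to\kappa$, and let $f_\alpha(x)$ avoid the fewer than $\kappa$ values $f_\beta(x)$ with $e(\beta)\le x$.

Let $g_\alpha$ be $\Sigma$-measurable and equal to $f_\alpha$ almost everywhere. For $\gamma<\kappa$, let
$$P_{\alpha,\gamma}=\{x<\gamma:g_\alpha(x)\in T_\gamma\}.$$
For fixed $\alpha$, almost every $x$ has $g_\alpha(x)\in T_\kappa$, and hence belongs to $P_{\alpha,\gamma}$ for all sufficiently large $\gamma$. Since a set of measure $1$ is not thin, Lemma 2.0 shows that some $P_{\alpha,\gamma}$ is not thin. A single $\gamma$ must serve for $\kappa^+$ values of $\alpha$. Keeping $\kappa$ of these and renumbering, we may assume that $P_{\alpha,\gamma}$ is not thin for any $\alpha<\kappa$.

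For $\beta\ne\alpha$, the set $\{x:g_\beta(x)=g_\alpha(x)\}$ is null and belongs to $\Sigma$, so it is thin. Applying Lemma 2.0 again, and ignoring the single index $\beta=\alpha$, we see that
$$M_\alpha=\{x:\nu\{\beta<\kappa:g_\beta(x)=g_\alpha(x)\}>0\}$$
is thin. So, for each $\alpha<\kappa$, we may choose $x_\alpha\in P_{\alpha,\gamma}\setminus M_\alpha$.

The pair $(x_\alpha,g_\alpha(x_\alpha))$ lies in $\gamma\times T_\gamma$, which has size less than $\kappa$. It is therefore constant for $\alpha$ in some set $H$ of positive measure. Fix $\alpha\in H$. Every $\beta\in H$ satisfies
$$g_\beta(x_\alpha)=g_\beta(x_\beta)=g_\alpha(x_\alpha),$$
so $x_\alpha\in M_\alpha$, a contradiction. ★

It remains, as in [2], to place the measure on the isolated points of an ordinal.

**Proof of Theorem 0.0, (2) $\Rightarrow$ (1).** Let $\nu$ be a witnessing measure on $\kappa\le\mathfrak c$. The ordinal $\kappa+1$ is a compact scattered LOTS. Define $s:\kappa\to\kappa+1$ by $s(\xi)=\xi+1$, and let $\mu(B)=\nu(s^{-1}(B))$ for Borel $B\subseteq\kappa+1$. For every $A\subseteq\kappa$, the set $s(A)$ is open and $s^{-1}(s(A))=A$. Thus $B\mapsto s^{-1}(B)$ maps the Borel sets onto $\mathcal P(\kappa)$, and it preserves distances. By Theorem 2.1, $\mu$ is not separable. ★
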